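\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}

\title[The coupled equations at small coupling]{A short existence proof for the coupled equations for K\"ahler metrics and Yang--Mills connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

This note is about the existence of solutions to a system, introduced in the thesis of M.~Garcia-Fernandez \cite{GF}, which couples a K\"ahler metric to a connection. Let $X$ be a compact connected complex manifold of dimension $n$. Let $G^c$ be a complex reductive Lie group with maximal compact subgroup $G$, and $E^c$ a holomorphic principal $G^c$-bundle over $X$. Choose a $G$-invariant inner product $(\cdot,\cdot)$ on the Lie algebra $\mathfrak g$ of $G$. Its complex bilinear extension is $G^c$-invariant, and so it pairs forms with values in $\ad E^c$. The \emph{coupled equations}, for a K\"ahler form $\omega$ and a reduction $H$ of $E^c$ to $G$, are
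\begin{equation}\label{eq:coupled}
\left.\begin{array}{l}
\Lambda_\omega F_H = z\\[2pt]
\alpha_0 S_\omega + \alpha_1\Lambda_\omega^2(F_H\wedge F_H) = c
\end{array}\right\}.
\end{equation}
We write $S_\omega$ for the scalar curvature, $F_H$ for the curvature of the Chern connection and $\Lambda_\omega$ for contraction with $\omega$. The element $z\in\mathfrak g$ is $G$-invariant and $c$ is a real constant. By integration over $X$, both are determined by $[\omega]$, the topology and the coupling constants $\alpha_0,\alpha_1$. For $\alpha_1=0$ the system asks that $H$ be Hermite--Yang--Mills (HYM) and that $\omega$ be a constant scalar curvature K\"ahler (cscK) metric. Our aim is a short proof of the main existence theorem of the thesis.

\begin{theorem*}[{\cite[Theorem 3.2.4]{GF}}]
Suppose that $X$ has finite automorphism group, that $L$ is an ample line bundle whose class $c_1(L)$ contains a cscK metric, and that $E^c$ is stable with respect to $L$. Then \eqref{eq:coupled} has a smooth solution with K\"ahler class $c_1(L)$ for all $\alpha_0,\alpha_1>0$ such that $\alpha_1/\alpha_0$ is sufficiently small.
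\end{theorem*}

The earlier proofs, like ours, apply the Implicit Function Theorem at a solution with $\alpha_1=0$. The one in \cite[\S\S3.1--3.2]{GF} takes place in a complexified orbit of the extended gauge group, which is parametrised by lifting Moser flows to $E^c$. The closest earlier work is that of L.~\'Alvarez-C\'onsul, M.~Garcia-Fernandez and O.~Garc\'ia-Prada \cite[Theorem 4.18]{AGG1}; see also \cite[\S5]{AGG2} for a version with a Higgs field. Generalising the method of C.~LeBrun and S.~Simanca \cite{LS}, they keep the holomorphic structures fixed and work with \emph{extremal pairs}, which satisfy a weaker system modelled on the moment map. Their theory also allows the K\"ahler class to vary.

We replace the first equation in \eqref{eq:coupled} by its Laplacian, taken with respect to the initial metric and connection. This single change has two effects. The new equation takes values in the image of a fixed operator, so no cokernel is left to project away. Moreover, both equations now have order four and form an ordinary quasilinear elliptic system, so their solutions are smooth by linear Schauder theory. One integration (Lemma \ref{lem:integral}) shows that the change introduces no new solutions. We need no moment map, no flow and no extremal pairs. Nor do we need the theorem that stable bundles are simple, and as a result the proof covers polystable bundles as well.

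The triangular form of the linearisation at $\alpha_1=0$ is already in \cite[\S3.2]{GF}, and the unknowns that we use appear in \cite[\S6.3]{GF} for the problem on $\CC^2$. The idea of solving up to a finite-dimensional error, and then removing the error with an integral invariant, goes back to \cite{LS}. For HYM connections near a reducible one, compare N.~Buchdahl and G.~Schumacher \cite{BS}. The integral in Lemma \ref{lem:integral} is an elementary case of the Futaki-type character of \cite[\S3.3]{GF}. What we add is the fourth-order reformulation and the positivity argument which justifies it.

In \S\ref{sec:prelim} we state the classical results that we use. The proof is in \S\ref{sec:existence}.

\section{Preliminaries}\label{sec:prelim}

In this section we collect three standard facts, none of which involves the coupled system.

\subsection{The Hitchin--Kobayashi correspondence}\label{sec:HK}

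If $E^c$ is stable with respect to $L$ and $\omega\in c_1(L)$ is a K\"ahler form, then $E^c$ has a smooth reduction $H$ to $G$ with $\Lambda_\omega F_H=z$, for a $G$-invariant $z\in\mathfrak g$. This is due to Donaldson and Uhlenbeck--Yau for vector bundles \cite{D,UY}, and to Ramanathan--Subramanian for principal bundles \cite{RS}. It supplies the starting point of the deformation, exactly as in \cite{GF}.

\subsection{The linearisation of the scalar curvature}\label{sec:cscK}

Let $\omega$ be a cscK metric and put $\omega_\phi=\omega+i\partial\dbar\phi$. The derivative of $\phi\mapsto S_{\omega_\phi}$ at $\phi=0$ is $-\cL$, where $\cL$ is a positive constant multiple of the Lichnerowicz operator $\cD^*\cD$, with $\cD\phi=\dbar\nabla^{1,0}\phi$ (see \cite{LS} or \cite[\S4.1]{Sz}). The operator $\cL$ is real, self-adjoint and elliptic of order four. Its kernel consists of the functions $\phi$ for which the vector field $\nabla^{1,0}\phi$ is holomorphic.

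\subsection{Linear elliptic operators}\label{sec:elliptic}

Fix $0<\gamma<1$. Let $T$ be a linear elliptic operator of order four on a Euclidean vector bundle over $X$. Schauder theory gives the following (see \cite[Appendix]{Be} and \cite{DN}).
\begin{enumerate}
\item[(a)] If $T$ has smooth coefficients and is self-adjoint, it is an isomorphism from $C^{4,\gamma}\cap(\ker T)^\perp$ onto $C^{0,\gamma}\cap(\ker T)^\perp$, where $\perp$ refers to the $L^2$ product.
\item[(b)] If $u\in C^{4,\gamma}$, and both $Tu$ and the coefficients of $T$ are of class $C^{m,\gamma}$ with $m\geq1$, then $u\in C^{m+4,\gamma}$.
\end{enumerate}

\section{Existence of solutions}\label{sec:existence}

Throughout this section $\omega$ is a K\"ahler form on $X$ and $H$ is a reduction with $\Lambda_\omega F_H=z$. We denote by $E\subset E^c$ the corresponding $G$-bundle, by $A$ its Chern connection and by $F$ the curvature of $A$. Thus $\ad E^c=\ad E\otimes\CC$. The Laplacian
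\[
\Delta=d_A^*d_A\colon\Omega^0(\ad E)\to\Omega^0(\ad E)
\]
is always the one defined by this fixed pair. Its kernel $N$ is the space of parallel sections.

\subsection{General framework}

Our unknowns are a real function $\phi$ with $\omega_\phi>0$ and a section $\xi$ of $\ad E$. We abbreviate $\Lambda_\phi=\Lambda_{\omega_\phi}$. Let $H_\xi$ be the reduction given by the subbundle $e^{-i\xi}(E)\subset E^c$. In a faithful representation of $G^c$ which is unitary on $G$, it is the Hermitian metric $H(e^{2i\xi}\cdot,\cdot)$. By the usual formula for a change of metric, its Chern curvature is
\begin{equation}\label{eq:curvature}
F_\xi=F+\dbar\beta_\xi,\qquad
\beta_\xi=e^{-2i\xi}\,\partial_A e^{2i\xi}\in\Omega^{1,0}(\ad E^c).
\end{equation}
This is a real form with values in $\Ad(e^{-i\xi})\ad E$, the adjoint bundle of the new reduction. Therefore $(F_\xi\wedge F_\xi)$ is real, and
\[
K(\phi,\xi)=\Ad(e^{i\xi})(\Lambda_\phi F_\xi-z)
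\]
is a section of the fixed bundle $\ad E$. The first equation in \eqref{eq:coupled} for $(\omega_\phi,H_\xi)$ reads $K(\phi,\xi)=0$.

We will need the derivative of $K$ at the origin. By the K\"ahler identities, and because $z$ is central,
\[
\Delta\xi=i\Lambda_\omega(\dbar\partial_A-\partial_A\dbar)\xi
=2i\Lambda_\omega\dbar\partial_A\xi-i[\Lambda_\omega F,\xi]
=2i\Lambda_\omega\dbar\partial_A\xi .
\]
The factor $\Ad(e^{i\xi})$ does not contribute to the derivative, since $\Lambda_\omega F-z=0$. Hence \eqref{eq:curvature} gives
\begin{equation}\label{eq:dK}
dK_{|0}(\phi,\xi)=Q\phi+\Delta\xi,
\end{equation}
where $Q$ is the linearisation of $\phi\mapsto\Lambda_\phi F$. All that matters about $Q$ is that it is a differential operator of order at most two.

\subsection{An integral invariant}

We show next that nothing is lost by applying $\Delta$ to the HYM equation.

\begin{lemma}\label{lem:integral}
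If $\phi$ and $\xi$ are smooth and $\Delta K(\phi,\xi)=0$, then $K(\phi,\xi)=0$.
\end{lemma}

\begin{proof}
The section $\sigma=K(\phi,\xi)$ is parallel for $A$. Hence the function $(\sigma,z)$ is constant, the form $(\sigma,F)$ is closed, and $(\sigma,F_\xi)=(\sigma,F)+\dbar(\sigma,\beta_\xi)$ by \eqref{eq:curvature}. Since $\omega_\phi$ is cohomologous to $\omega$, Stokes' Theorem gives
\begin{align*}
\int_X(\sigma,\Lambda_\phi F_\xi-z)\,\omega_\phi^n
&=n\int_X(\sigma,F_\xi)\wedge\omega_\phi^{n-1}-\int_X(\sigma,z)\,\omega_\phi^n\\
&=n\int_X(\sigma,F)\wedge\omega^{n-1}-\int_X(\sigma,z)\,\omega^n\\
&=\int_X(\sigma,\Lambda_\omega F-z)\,\omega^n=0.
\end{align*}
On the other hand, $\Lambda_\phi F_\xi-z=e^{-i\ad\xi}\sigma$ by the definition of $\sigma$. The endomorphism $\ad\xi$ is real and skew-symmetric, so $i\ad\xi$ is self-adjoint for the Hermitian metric $(a,\bar b)$ on $\ad E^c$. As $\sigma$ is real, the first integrand above is
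\[
(\sigma,e^{-i\ad\xi}\sigma)=\bigl|e^{-\frac i2\ad\xi}\sigma\bigr|^2 .
\]
Its integral vanishes, and so $\sigma=0$.
\end{proof}

\subsection{Deforming solutions}

We can now deform the pair $(\omega,H)$.

\begin{proposition}\label{prop:deform}
Suppose that $\omega$ is cscK and that the only real functions $\phi$ with $\nabla^{1,0}\phi$ holomorphic are the constants. Then there is $\epsilon>0$ such that \eqref{eq:coupled} has a smooth solution with K\"ahler class $[\omega]$ whenever $\alpha_0\neq0$ and $|\alpha_1/\alpha_0|<\epsilon$.
\end{proposition}

\begin{proof}
Put $t=\alpha_1/\alpha_0$. By Lemma \ref{lem:integral}, it is enough to find a smooth solution $u=(\phi,\xi)$ of
\begin{equation}\label{eq:fourth}
\left.\begin{array}{l}
S_{\omega_\phi}+t\,\Lambda_\phi^2(F_\xi\wedge F_\xi)=\text{constant}\\[2pt]
\Delta K(\phi,\xi)=0
\end{array}\right\}.
\end{equation}

Let $B^k$ be the Banach space of pairs $(\phi,\xi)$ of class $C^{k,\gamma}$ with $\int_X\phi\,\omega^n=0$ and $\xi\perp N$. Let $\Phi(t,u)$ be the pair of left-hand sides of \eqref{eq:fourth}, with the $\omega^n$-average subtracted from the first. The second component is orthogonal to $N$, because it lies in the image of $\Delta$. The left-hand sides are smooth functions of $t$ and of the $4$-jet of $u$. Thus $\Phi$ is a smooth map from a neighbourhood of the origin in $\RR\times B^4$ to $B^0$, and $\Phi(0,0)=0$. By \S\ref{sec:cscK} and \eqref{eq:dK}, its derivative in $u$ at the origin is
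\begin{equation}\label{eq:matrix}
\begin{pmatrix}-\cL&0\\ \Delta Q&\Delta^2\end{pmatrix}\colon B^4\to B^0 .
\end{equation}
The diagonal entries are self-adjoint and elliptic, with kernels $\RR$ and $N$. By \S\ref{sec:elliptic}(a) they are isomorphisms between the corresponding factors, so \eqref{eq:matrix} is an isomorphism. The Implicit Function Theorem gives solutions $u_t\in B^4$ of \eqref{eq:fourth} for $|t|<\epsilon$, with $u_t\to0$ as $t\to0$.

It remains to see that $u_t$ is smooth. Each of $S_{\omega_\phi}$ and $\Delta K(\phi,\xi)$ is a second-order operator applied to a function of the $2$-jet of $u$, and the coupling term has order two. So \eqref{eq:fourth} is quasilinear, of the form
\[
a(x,j^3u)\,\nabla^4u=b_t(x,j^3u),
\]
where $j^3u$ is the $3$-jet and $a$, $b_t$ are smooth. The operator $a(x,0)\nabla^4$ has the same principal symbol as \eqref{eq:matrix}. This symbol is triangular with invertible diagonal entries. Since ellipticity is an open condition and $X$ is compact, we may decrease $\epsilon$ so that $a(x,j^3u_t)\nabla^4$ is elliptic for all $|t|<\epsilon$. If $u_t\in C^{k,\gamma}$ with $k\geq4$, then $a(x,j^3u_t)$ and $b_t(x,j^3u_t)$ are of class $C^{k-3,\gamma}$, and \S\ref{sec:elliptic}(b) gives $u_t\in C^{k+1,\gamma}$. By induction, $u_t$ is smooth.
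\end{proof}

The theorem of the Introduction follows at once.

\begin{proof}[Proof of the Theorem]
Take a cscK metric $\omega\in c_1(L)$ and, by \S\ref{sec:HK}, a reduction $H$ which is HYM with respect to $\omega$. As $X$ is compact with finite automorphism group, it has no non-zero holomorphic vector fields. Hence Proposition \ref{prop:deform} applies to $(\omega,H)$.
\end{proof}

\begin{remark}
Proposition \ref{prop:deform} allows either sign of the coupling, any K\"ahler class and a reducible connection $A$. For connected $G^c$, a bundle over a compact K\"ahler manifold admits a HYM reduction if and only if it is polystable \cite{RS,AB}. Therefore, for such a group and for $\omega$ as in the proposition, the coupled equations are solvable in $[\omega]$ for all small $|\alpha_1/\alpha_0|$ \emph{if and only if} $E^c$ is polystable with respect to $[\omega]$.
\end{remark}

\end{document}
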